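# A short proof of the 1/3 bound for the codegree Turán density of tight cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Luo and Sankar, and independently Ma and Rong, proved that the $r$-uniform tight cycle of length $\ell$ has codegree Turán density at most $1/3$ when $r/\gcd(r,\ell)$ is odd and $\ell$ is large. We give a short elementary proof. It records only which link graphs are bipartite, and reduces the theorem to an observation about twin vertices in an $r$-vertex graph. It also lowers the length requirement from $\ell\ge 20r^2$ to $\ell\ge 2r^2$.

## 1. Introduction

Let $H$ be an $r$-uniform hypergraph, or $r$-graph. For an $(r-1)$-set $W$ of vertices, let $N(W)$ be the set of vertices that extend $W$ to an edge. The *minimum codegree* of $H$ is the minimum of $|N(W)|$. The *codegree Turán density* $\gamma(F)$ is the limit, as $n\to\infty$, of the largest minimum codegree of an $F$-free $r$-graph on $n$ vertices, divided by $n$ [7]. The *tight cycle* $C_\ell^r$ has vertex set $\mathbb Z_\ell$, and its edges are the sets of $r$ consecutive vertices.

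Han, Lo and Sanhueza-Matamala [3] proved that $\gamma(C_\ell^r)=1/2$ if $r/\gcd(r,\ell)$ is even and $\ell\ge 2r^2$. The odd case is the main theorem of [1].

**Theorem 1** (Balogh–Luo–Sankar [1]; Ma–Rong [6]). *Let $r\ge2$ and $k\not\equiv0\pmod r$, and suppose that $r/\gcd(r,k)$ is odd. Then $\gamma(C_\ell^r)\le 1/3$ for all sufficiently large $\ell\equiv k\pmod r$.*

The case $r=3$ is due to Piga, Sanhueza-Matamala and Schacht [8]; see also [5]. The bound is attained, for example, when $3$ divides $r/\gcd(r,k)$ [1, 3, 6].

**Previous proofs.** We know of two proofs for general $r$. Both construct a global partition of the host hypergraph.

- Balogh, Luo and Sankar [1] start from Sankar's characterization [9] of hypergraphs with no closed tight walk in a given residue class, which uses colourings by cosets of subgroups of $S_r$. They show that only the subgroups $S_i\times S_{r-i}$ occur. They then build a vertex partition, propagate the colouring across it, and deduce that $i$ can be changed by $2$. Further results of [9] take them from a residue class to a single length.
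- Ma and Rong [6] obtain the best previous range, $\ell\ge20r^2$. They analyse the tight components of a counterexample to find a vertex partition both of whose parts meet every edge in an odd number of vertices.

**What is new.** We attach a graph $G_R$ to every $r$-set $R$, *whether or not $R$ is an edge*, and show that it has at most two classes of twins (Lemma 5). The theorem then follows by looking at degrees in these graphs (Lemma 6). These two lemmas replace the global structural analysis. We need no colouring theorem, no tight components, no partition of the host and no walk-shortening theorem.

The other ingredients have precedents. Applying the pigeonhole principle to three neighbourhoods is common to [1, 6, 8]. The view of tight walks as permuting an ordered edge is developed in [9]. Splitting an edge into two classes, and aiming to change their sizes in steps of two, follows [1]. We use no result of these papers.

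Section 2 proves the following statement from first principles. A *tight walk* is a sequence of vertices, with repetition allowed, in which every $r$ consecutive terms form an edge. A *closed tight walk of length $\ell$* is a cyclic sequence of $\ell$ vertices with the same property.

**Proposition 2.** *Let $r\ge3$ and $\ell\ge 4r\cdot r!$, and suppose that $q=r/\gcd(r,\ell)$ is odd. Every $r$-graph on $n\ge r$ vertices with minimum codegree greater than $n/3$ contains a closed tight walk of length $\ell$.*

Section 3 deduces Theorem 1 by the standard supersaturation argument. Section 4, which is not needed for Theorem 1, shows that $\ell\ge2r^2$ suffices.

## 2. Proof of Proposition 2

Suppose that $H$ is a counterexample. We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$.

The *link* $L(U)$ of an $(r-2)$-set $U$ is the graph on $V(H)\setminus U$ in which $x,y$ are adjacent when $U+x+y$ is an edge of $H$. Every link has minimum degree greater than $n/3$.

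For every $r$-set $R\subseteq V(H)$, define a graph $G_R$ with vertex set $R$ by
$$
xy\in E(G_R)\quad\Longleftrightarrow\quad L(R-x-y)\text{ is bipartite}.
$$
Call distinct $x,y\in R$ *close in $R$* if $N(R-x)\cap N(R-y)\ne\varnothing$. Two facts are immediate from the definitions and the codegree condition.

**(A)** The neighbourhood of $x$ in $G_R$ depends only on the set $R-x$.

**(B)** Among any three vertices of $R$, two are close.

### The graph $G_e$ of an edge

For orderings $\mathbf x,\mathbf y$ of edges of $H$, write $\mathbf x\to\mathbf y$ if their concatenation is a tight walk, and call this a *step*. Note that $\mathbf x\to\mathbf x$ always holds.

**Lemma 3.** *Let $e$ be an edge of $H$, and let $u,v$ be distinct non-adjacent vertices of $G_e$. From any ordering of $e$, one can reach the ordering with $u$ and $v$ exchanged in four steps.*

*Proof.* The link $L=L(e-u-v)$ is not bipartite and contains the edge $uv$. We claim that $v$ lies on a closed walk of length $7$ in $L$.

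If $u$ and $v$ have a common neighbour, then $v$ lies on a triangle. Otherwise, as all degrees exceed $n/3$, every vertex of $L$ is the end of a walk of length $2$ from $u$ or from $v$. Since $L$ is not bipartite, one of these two sets of ends contains an edge. So $u$ or $v$ lies on a closed walk of length $5$. In either case, going back and forth along $uv$ proves the claim.

By symmetry, assume that $u$ precedes $v$ in the given ordering. By the claim, $L$ contains a walk $w_0w_1\dots w_9$ with $(w_0,w_1)=(u,v)$ and $(w_8,w_9)=(v,u)$. For $0\le j\le4$, let $\mathbf x^j$ be the given ordering with $u,v$ replaced by $w_{2j},w_{2j+1}$. Any $r$ consecutive terms of $\mathbf x^j\mathbf x^{j+1}$ consist of $e-u-v$ and two consecutive $w_i$. Hence $\mathbf x^0\to\dots\to\mathbf x^4$. ∎

**Lemma 4.** *For every edge $e$ of $H$, the graph $G_e$ is complete bipartite, and neither part has size divisible by $q$.*

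*Proof.* Suppose first that every component of the complement $\overline{G_e}$ has size divisible by $q$. The orbits of $i\mapsto i+\ell$ on $\mathbb Z_r$ have size $q$. So we can order $e$ as $\mathbf x=(x_0,\dots,x_{r-1})$, with indices modulo $r$, so that $x_i$ and $x_{i+\ell}$ always lie in the same component. Define another ordering $\mathbf y$ by $y_{i+\ell}=x_i$.

The transpositions along the edges of a connected graph generate all permutations of its vertices. Thus $\mathbf y$ arises from $\mathbf x$ by exchanges as in Lemma 3. Fewer than $r!$ exchanges are needed, since no ordering need occur twice. Padding with steps $\mathbf y\to\mathbf y$, we get from $\mathbf x$ to $\mathbf y$ in exactly $\lfloor\ell/r\rfloor\ge4\cdot r!$ steps.

Concatenate the orderings along the way and append one more copy of $\mathbf y$. The resulting tight walk $v_0v_1\dots$ satisfies
$$
v_{\ell+i}=y_{\ell+i}=x_i=v_i\qquad(0\le i<r).
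$$
So $v_0\dots v_{\ell-1}$ is a closed tight walk of length $\ell$, a contradiction.

Hence some component $A$ of $\overline{G_e}$ has size not divisible by $q$. Since $q\mid r$, the size of $B=e\setminus A$ is not divisible by $q$ either. In particular, $B\neq\varnothing$. All pairs between $A$ and $B$ are edges of $G_e$, so it remains to show that $G_e$ has no triangle.

If $u,v$ are close in $e$, they lie on a triangle of $L(e-u-v)$, so they are non-adjacent in $G_e$. By (B), $G_e$ has no triangle. ∎

### The graph $G_R$ of an arbitrary $r$-set

Two vertices of a graph are *twins* if every other vertex is adjacent to both or to neither. Equivalently, exchanging them is an automorphism, so this is an equivalence relation. Each twin class is a clique or an independent set. Between two classes, either all pairs are edges or none are.

**Lemma 5.** *For every $r$-set $R$, vertices that are close in $R$ are twins in $G_R$. Consequently, $G_R$ has at most two twin classes.*

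*Proof.* Let $w\in N(R-x)\cap N(R-y)$ and $z\in R-x-y$, and put $T=R-x-y-z$. For $v\notin T$, let $g(v)=1$ if $L(T+v)$ is bipartite, and $g(v)=0$ otherwise.

The set $e=T+x+z+w$ is an edge of $H$, and the vertices $x,z,w$ span exactly $g(x)+g(z)+g(w)$ edges of $G_e$. This number is even, because $G_e$ is complete bipartite. In the same way, $g(y)+g(z)+g(w)$ is even. Hence $g(x)=g(y)$, which says that $yz\in E(G_R)$ if and only if $xz\in E(G_R)$.

So $x$ and $y$ are twins. The second assertion follows from (B). ∎

Let $D$ be the set of all vertex degrees that occur in the graphs $G_R$.

**Lemma 6.** *Let $d\in D$.*

1. *We have $r-d\in D$ and $q\nmid d$. In particular, $d\ne0$.*
2. *If $d\le r-2$, then $r-2-d\in D$.*

*Proof.* Every $(r-1)$-set extends to an edge. So by (A), $d$ is the degree of a vertex $w$ of $G_e$ for some edge $e$ of $H$. Part 1 now follows from Lemma 4.

For part 2, let $y$ be a neighbour of $w$ in $G_e$. Since $|N(e-y)|>n/3\ge1$, we can choose $x\in N(e-y)$ with $x\ne y$. Put $R=e-w+x$. By (A), in $G_R$ the vertex $x$ has degree $d$ and is adjacent to $y$. Also $w\in N(R-x)\cap N(R-y)$, so $x$ and $y$ are twins by Lemma 5.

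Let $X$ consist of $x$ and its neighbours in $G_R$, and let $Z=R\setminus X$. Then $|Z|=r-1-d\ge1$. Every vertex of $X$ is adjacent to $x$ or to $y$, while every vertex of $Z$ is adjacent to neither. So no vertex of $X$ is a twin of a vertex of $Z$. By Lemma 5, $X$ and $Z$ are exactly the twin classes.

As $x$ has no neighbour in $Z$, there are no edges between $X$ and $Z$. Since $0\notin D$, the class $Z$ is not independent. It is therefore a clique, and its vertices have degree $|Z|-1=r-2-d$. ∎

### Conclusion

Applying part 2 of Lemma 6 to $r-d$ gives
$$
d\in D,\ d\ge2\quad\Longrightarrow\quad d-2\in D. \tag{$*$}
$$
Since $0\notin D$, all elements of $D$ are odd. By part 1, we can choose $d\in D$ with $d\ge r/2$. Both $d$ and $r-d$ are odd, so $r$ is even. Its odd divisor $q$ therefore satisfies $q\le r/2\le d$. Repeated use of $(*)$ gives $q\in D$, contradicting part 1. This proves Proposition 2. ∎

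## 3. From closed walks to cycles

This step is standard (see [7]), and we include it for completeness. It uses two classical results.

- **Hoeffding [4].** If $m$ elements are sampled uniformly without replacement from a finite set, the number that lie in a given subset falls short of its mean by at least $\eta m$ with probability at most $\exp(-2\eta^2m)$.
- **Erdős [2].** Fix positive integers $t,\ell$ and a real $c>0$. If $V$ is a sufficiently large finite set, every subset of $V^t$ of size at least $c|V|^t$ contains a product $V_1\times\dots\times V_t$ with all $|V_i|=\ell$.

*Proof of Theorem 1.* The hypotheses force $r\ge3$. Fix $\ell\equiv k\pmod r$ with $\ell\ge4r\cdot r!$, and note that $\gcd(r,\ell)=\gcd(r,k)$. Fix $\varepsilon>0$, then a sufficiently large integer $t$, and then let $n$ be sufficiently large. Let $H$ be an $n$-vertex $r$-graph with minimum codegree at least $(1/3+\varepsilon)n$.

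Choose a uniformly random tuple $(v_1,\dots,v_t)$ of distinct vertices. By Hoeffding's inequality with $\eta=\varepsilon/2$ and a union bound, it induces an $r$-graph of minimum codegree at most $t/3$ with probability at most
$$
\binom t{r-1}\exp\!\big(-\varepsilon^2(t-r+1)/2\big)\le\frac12 .
$$
By Proposition 2, at least half of the tuples therefore contain a closed tight walk $v_{i_1}\dots v_{i_\ell}$. There are at most $t^\ell$ index sequences $(i_1,\dots,i_\ell)$, so a single one works for at least $n^t/(4t^\ell)$ tuples.

By Erdős's theorem, these tuples include a product $V_1\times\dots\times V_t$ with all $|V_i|=\ell$. Choose distinct vertices $u_j\in V_{i_j}$ for $1\le j\le\ell$. Any $r$ cyclically consecutive indices $i_j$ are distinct. The corresponding vertices $u_j$ therefore occupy those coordinates in some tuple of the product, and so form an edge. Thus $u_1\dots u_\ell$ is a copy of $C_\ell^r$. ∎

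## 4. A quadratic length bound

Counting the exchanges more carefully gives the same range of lengths that [3] gives in the even case.

**Theorem 7.** *If $r\ge3$, $\ell\ge2r^2$ and $r/\gcd(r,\ell)$ is odd, then $\gamma(C_\ell^r)\le1/3$.*

*Proof.* The lower bound on $\ell$ was used only in Lemma 4, to get from $\mathbf x$ to $\mathbf y$ in at most $\lfloor\ell/r\rfloor$ steps. We show that $2r$ steps suffice for a suitable choice of $\mathbf x$.

Let $F\subseteq\overline{G_e}$ be the graph of pairs that are close in $e$. Such a pair can be exchanged in two steps, by using a triangle in place of the closed walk of length $7$ in Lemma 3.

By (B), $F$ has no independent set of size three. It follows that $F$ has a spanning path or is a disjoint union of two cliques. Indeed, suppose that a longest path $P$ misses a vertex. That vertex is adjacent to neither end of $P$, so the ends coincide or are adjacent. Every vertex of $P$ is then an end of a path on $V(P)$, so no edge leaves $V(P)$. By (B), both $V(P)$ and $e\setminus V(P)$ are cliques.

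In either case, the components of $\overline{G_e}$ have spanning paths that together use at most one edge outside $F$. If all components have size divisible by $q$, cut these paths into paths $a_1\dots a_q$ on $q$ vertices. Define $\mathbf x$ by placing each such path in order along an orbit $i,i+\ell,\dots,i+(q-1)\ell$.

Exchanging the pairs $a_1a_2,\ a_2a_3,\ \dots,\ a_{q-1}a_q$ in turn changes $(a_1,\dots,a_q)$ into $(a_q,a_1,\dots,a_{q-1})$. Doing this on every path turns $\mathbf x$ into $\mathbf y$. There are at most $r-1$ exchanges. At most one takes four steps and the others take two, so the total is at most $2r$. ∎
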